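\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Three Degrees of Nonlocality in the Noncommutative Pre-Planckian Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bell correlations allowed by the groupoid model of Heller and Sasin are completely determined, for every space-time and every pair of regions of its b-completion. Exactly three sets occur: the tensor product correlations of ordinary quantum mechanics, the hyperfinite correlations, and all commuting operator correlations. A criterion in terms of the action of the Lorentz group on frames decides between them. Regular points and malicious singularities give the first set. The other two are produced by singular boundaries, and all three appear in one vacuum Friedman universe. In particular, some singular states violate a Bell inequality which all regular states obey. Consequences for the horizon problem are also discussed.
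\end{abstract}

\newpage

\section{Introduction}

Noncommutative geometry offers a language for a regime in which points of space-time have no meaning, and one would like to know how much of its nonlocality can appear in the statistics of measurements. In the model of \cite{HSL} this regime is described by the groupoid of Lorentz frames and Lorentz transformations. Heller and Sasin \cite{HS,EPR} argued that the Einstein-Podolsky-Rosen (EPR) effect, the uniformity of the universe and classical singularities are its traces. Their account of the EPR effect assumes the tensor product and the singlet state. It yields opposite results for two spin measurements along a common axis, a correlation which violates no Bell inequality. Later work identified the representations of the groupoid with systems of imprimitivity \cite{HOPS1}, and showed that attaching a malicious singularity does not change the von Neumann algebra of the regular representation \cite{HOPS2}. To our knowledge, the correlations allowed by the model have not been determined.

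This question has become sharper, since it is now known that the correlations of commuting observables depend on the algebras to which they belong \cite{Slofstra,MR,MIP,GYZ}. We answer it here for all space-times, with arbitrary singular boundaries. To each region we assign a degree 1, 2 or 3, defined by the action of the Lorentz group alone, and we prove that the correlations between two regions are fixed exactly by the smaller degree. The first two degrees are treated by adapting methods of Mackey, Glimm and Zimmer. The main step concerns the third: whenever the action fails to be amenable in the sense defined below, every commuting operator correlation is attained. In section 2 we describe the model, and in section 3 we state the theorem. Its proof is completed in sections 4 and 5. Sections 6 and 7 apply it to the horizon problem and to singularities.

\section{An Outline of the Model}

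Let $M$ be a connected, oriented and time oriented space-time, and $E$ its bundle of orthonormal frames with the structural group $\Gamma=SO_0(3,1)\simeq PSL(2,\mathbb C)$. This group acts by M\"obius maps on the sphere $S^2$ of null directions. The completion $\bar E$ of $E$ in Schmidt's Riemannian metric \cite{Schmidt} is a complete separable metric space. Elements of $\Gamma$ act on $E$ by Lipschitz maps with locally bounded constants, so the action extends continuously to $\bar E$. The quotient $\bar M=\bar E/\Gamma$ is the b-completion of $M$, and the orbits are the fibres over its points.

We write the action on the left. The groupoid $G$ consists of the arrows $(g,p)$ leading from $p\in\bar E$ to $gp$. The isotropy group $\Gamma_p$ is closed. It is trivial over $M$, and over the boundary it is the singular holonomy group \cite{Clarke}.

A \emph{region} is a nonempty invariant Borel set $X\subset\bar E$, for instance a single fibre. Following \cite{HOPS1}, we describe a representation of $G$ over $X$ by a \emph{system of imprimitivity}. This is a spectral measure $P$ on $X$ together with a continuous unitary representation $U$ of $\Gamma$ such that
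\[U_gP(A)U_g^*=P(gA).\]
All Hilbert spaces are separable. A function $a$ on $G$ is represented by $\int P(a(g,\cdot))U_g\,dg$, and the weak closure of the convolution algebra is the von Neumann algebra $\cN$ generated by $P$ and $U$. We admit all such systems, as in \cite{HOPS1}, and we do not require continuity in the norm of the regular representation.

A region is \emph{countably separated} if countably many invariant Borel sets separate its fibres. It is \emph{polarized} if there is a Borel map $p\mapsto\theta_p$ into the probability measures on $S^2$ with
\[\theta_{gp}=g\theta_p,\]
that is, if one can choose a distribution of null directions at each of its points independently of the frame. Subregions and countable unions of polarized regions are polarized. Let $X_d\subset X$ be the set of frames with discrete isotropy. It is Borel, since the Lie algebra of $\Gamma_p$ is a Borel function of $p$. We put
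\begin{itemize}
\item $\deg X=3$ if $X_d$ carries a probability measure which vanishes on every polarized region;
\item otherwise $\deg X=1$ if $X$ is countably separated, and $\deg X=2$ if it is not.
\end{itemize}
If $\deg X<3$, every probability measure on $X_d$ is carried by a polarized region. To see this, remove a polarized region of maximal measure and apply the definition to the remainder.

We shall use the following known facts.

(F1) A Borel set in a product of Polish spaces which has $\sigma$-compact sections has a Borel projection and a Borel selector. If its sections are countable, it is a countable union of Borel graphs \cite[\S18]{Kechris}. We call a Borel set $B\subset\bar E$ a \emph{cross section} if it meets each fibre in a countable, possibly empty, set. It follows that $\Gamma B$ is Borel and that there is a Borel map $k:\Gamma B\to\Gamma$ with $k(p)p\in B$ and $k=1$ on $B$. We denote by $G_B$ the groupoid of arrows with both ends in $B$. If the isotropy groups are discrete, $G_B$ is a countable union of \emph{bisections}, i.e., Borel sets of arrows on which both end point maps are injective.

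(F2) Every region equals $\Gamma Y$ for a cross section $Y$ such that $\Delta y\cap Y=\{y\}$ for all $y\in Y$, where $\Delta$ is a fixed neighborhood of $1\in\Gamma$ \cite{Sections}. Hence $Cy\cap Y$ is finite for every compact $C\subset\Gamma$.

(F3) If $X$ is not countably separated, there is a Borel injection $\{0,1\}^{\mathbb N}\to X$ under which two sequences fall into the same fibre exactly when they eventually agree \cite{HKL}.

(F4) A Borel equivalence relation with countable classes is the union of the graphs of countably many Borel involutions \cite{FM}. Going through these in turn, one obtains a Borel maximal matching in any locally countable Borel graph. A locally finite Borel graph has a Borel coloring with countably many colors \cite{KST}.

(F5) A discrete subgroup of $\Gamma$ is called elementary if it is finite or its limit set has one or two points. It then has an abelian subgroup of finite index. A nonelementary discrete subgroup contains a Schottky group \cite{Ratcliffe}. Hence it contains a free group of infinite rank and preserves no probability measure on $S^2$. A region with such an isotropy group therefore has degree 3.

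(F6) A von Neumann algebra is hyperfinite, i.e., generated by an increasing sequence of finite dimensional subalgebras, if and only if it is injective (Connes' theorem). Type I algebras are injective. Injectivity passes to commutants, direct sums and ranges of projections of norm one \cite[Chs.~XV, XVI]{Takesaki}.

\section{The Bell Experiment}

Two observers situated in regions $X_1,X_2$ are described by a representation of the product groupoid. In other words, we have systems of imprimitivity on $X_1$ and $X_2$, acting in one Hilbert space, whose algebras $\cN_1,\cN_2$ commute. No tensor product is assumed. A \emph{measurement} is a finite family of positive operators with sum 1. If the observers choose among measurements $(e^i_a)_a$ in $\cN_1$ and $(f^j_b)_b$ in $\cN_2$, a unit vector $\xi$ gives the correlation
\begin{equation}\label{corr}
w(a,b|i,j)=\langle\xi,e^i_af^j_b\xi\rangle .
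\end{equation}
We fix finite numbers of settings and outcomes, and denote by $Q(X_1,X_2)$ the set of all correlations obtained in this way.

For comparison, let $\cC_1$, $\cC_2$, $\cC_3$ be the sets of correlations (\ref{corr}) with $e^i_a\in\cM$ and $f^j_b\in\cM'$, where the von Neumann algebra $\cM$ is, respectively, of type I, hyperfinite, or arbitrary. Thus $\cC_3$ is the commuting operator set, usually written $C_{qc}$. The set $\cC_1$ is the set $C_{qs}$ of correlations of ordinary quantum mechanics on $\ell^2\otimes\ell^2$. Indeed, central decomposition writes an element of $\cC_1$ as an average of elements of $C_{qs}$, and a convex set in $\mathbb R^n$ contains all averages of its elements.

\begin{theorem}
For every space-time, all regions $X_1,X_2$, and all numbers of settings and outcomes,
\[Q(X_1,X_2)=\cC_d,\qquad d=\min(\deg X_1,\deg X_2).\]
\end{theorem}

The three sets are known to be different when the numbers of settings and outcomes are large enough:
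\begin{equation}\label{chain}
\cC_1\subsetneq\cC_2\subset\overline{\cC_1}\subsetneq\cC_3 .
\end{equation}
For the first inequality, the hyperfinite II$_1$ factor contains five projections with sum $\sqrt5\cdot1$ (Ozawa's appendix to \cite{MR}). They define five binary measurements and a correlation $\mathrm{tr}(e^i_ae^j_b)\in\cC_2$. If this correlation were in $\cC_1$, it would come from a trace on a finite dimensional algebra \cite{KPS}. Five projection matrices would then have sum $\sqrt5\cdot1$, which is impossible. For the middle inclusion see \cite{SW}. The last inequality was proved in \cite{MIP}. An explicit game which is won with certainty in $\cC_3$, and with probability bounded away from 1 in $\overline{\cC_1}$, is given in \cite{GYZ}.

We now reduce the theorem to statements about one observer. Let us say that $\cN$ \emph{covers} $\cM$ if there is a normal, unital, completely positive map $\Phi:\cN\to\cM$ such that every measurement in $\cM$ is the image of a measurement in $\cN$. This relation is transitive. Any von Neumann algebra between $1\otimes\cM$ and $\cB(\mathcal H)\bar\otimes\cM$ covers $\cM$, by a slice map. In sections 4 and 5 we prove the following.
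\begin{itemize}
\item[(A)] In a region of degree 1 every $\cN$ is of type I. In a region of degree 2 every $\cN$ is hyperfinite.
\item[(B)] In any region some $\cN$ covers $\cB(\ell^2)$. In a region of degree 2 every hyperfinite algebra is covered by some $\cN$. In a region of degree 3 every von Neumann algebra is covered by some $\cN$.
\end{itemize}

\begin{proof}[Proof of the theorem]
The inclusion $Q\subset\cC_d$ follows from (A), since the sets $\cC_d$ are symmetric in the two observers.

Conversely, let $w\in\cC_d$ be realized by a vector $\xi$ and commuting algebras $\cM_1,\cM_2$. We take both isomorphic to $\cB(\ell^2)$ if $d=1$, and both hyperfinite if $d=2$. By (B) there are systems on $X_1,X_2$ with covering maps $\Phi_i:\cN_i\to\cM_i$. The functional
\[\omega(x\otimes y)=\langle\xi,\Phi_1(x)\Phi_2(y)\xi\rangle\]
on the algebraic tensor product of $\cN_1$ and $\cN_2$ is positive, because the $\Phi_i$ are completely positive and have commuting ranges. It is normal in each variable. Its GNS representation therefore consists of commuting normal representations of $\cN_1$ and $\cN_2$ on a separable space. These carry the two systems of imprimitivity into two commuting systems. The lifted measurements and the cyclic vector give $w$.
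\end{proof}

The bundle $E\to M$ has a Borel section, so every region over $M$ is polarized and countably separated. Hence, if at least one observer is at a regular point, the model gives exactly the correlations of ordinary quantum mechanics, whatever the distance between the observers. This includes the singlet correlations for all pairs of axes and the maximal violation of the CHSH inequality. The tensor product rule for correlations, which was assumed in \cite{HS,EPR}, is thus a consequence of the geometry.

\section{The First Two Degrees}

We begin with the upper bounds. The arguments are those of Mackey and Glimm \cite{Folland,Glimm} for type I and of Zimmer \cite{Zimmer} for hyperfiniteness. We give them in a form which does not need $\bar E$ to be locally compact.

\begin{lemma}\label{upper}
Statement {\rm(A)} holds.
\end{lemma}

\begin{proof}
We first check that a closed subgroup $H\subset\Gamma$ is of type I unless it is discrete and nonelementary. Finite extensions of type I groups are of type I, so (F5) settles the discrete case. A nonzero real subalgebra of $\mathfrak{sl}(2,\mathbb C)$ is solvable, or conjugate to $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$, or the whole algebra. In the last three cases the identity component $H^0$ is semisimple, hence of type I, and has index at most 2 in $H$.

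In the solvable case $H^0$ has one or two fixed points on $S^2$, and $H$ permutes them. If there are two, $H$ has an abelian subgroup of index at most 2. If there is one, we may assume that $H$ consists of maps $z\mapsto\alpha z+\beta$. Let $H_t$ be its group of translations and $H_m$ its group of multipliers $\alpha$. There are three possibilities.
\begin{itemize}
\item If $H_t=0$, then $H$ is abelian.
\item If $H_t\simeq\mathbb Z$, $\mathbb Z^2$ or $\mathbb R\times\mathbb Z$, then $H_m$ is finite, because it preserves $H_t$.
\item If $H_t$ is a line or the plane, then $H$ is conjugate to $H_t\rtimes H_m$ with $H_m$ closed. (For a line, the abelian group $H/H_t$ fixes a point of $\mathbb C/H_t$.) The orbits of $H_m$ in the dual of $H_t$ are locally closed and have abelian stabilizers, so $H$ is of type I by Mackey's theory of semidirect products \cite[Ch.~6]{Folland}.
\end{itemize}

Now let $X$ be countably separated, with isotropy groups of type I. By (F5) this is so if $\deg X=1$. By central decomposition we may assume that $\cN$ is a factor. The projection $P(A)$ of an invariant set $A$ is central, hence 0 or 1. By countable separation, $P$ is carried by a single fibre $\Gamma/\Gamma_p$. The imprimitivity theorem identifies $\cN'$ with the commutant of a representation of $\Gamma_p$. Therefore $\cN$ is of type I.

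Let $\deg X=2$. The frames whose isotropy group contains a conjugate of $PSL(2,\mathbb R)$ form a countably separated set, since each of its fibres has one or two points fixed by $PSL(2,\mathbb R)$ itself. The corresponding summand of $\cN$ is of type I. The other frames with nondiscrete isotropy form a polarized set: take the uniform measure on the fixed points of $\Gamma_p^0$, or the unique invariant measure if $\Gamma_p^0\simeq SO(3)$. On $X_d$ the spectral measure is carried by a polarized set, because $\deg X<3$. We may therefore assume that $X$ is polarized by some $\theta$.

Write $S^2=\Gamma/L$, with a Borel section $s:S^2\to\Gamma$. The group $L$ is solvable, so it carries probability measures $\lambda_n$ with $\|l\lambda_n-\lambda_n\|\to0$ for all $l\in L$. Let $\kappa$ be a probability measure on $\Gamma$ with a bounded continuous density, and let $m_n(p,\cdot)$ be the density of $\int (s(z)\lambda_n)*\kappa\;d\theta_p(z)$. Since $s(gz)^{-1}gs(z)\in L$, dominated convergence gives
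\begin{equation}\label{reiter}
\int_\Gamma|m_n(gp,gh)-m_n(p,h)|\,dh\to0\qquad\mbox{for all }g,p.
\end{equation}
On the commutant $P'$ of the spectral measure, which is of type I, define
\[\Psi_n(T)=\int_\Gamma P(m_n(\cdot,h))\,U_hTU_h^*\,dh .\]
These maps of $P'$ into itself are unital and completely positive, and they fix $\cN'$ pointwise. By (\ref{reiter}), $U_g\Psi_n(T)U_g^*-\Psi_n(T)\to0$ weakly for each $g$. Any pointwise weak cluster point of $(\Psi_n)$ is thus a projection of norm one from $P'$ onto $\cN'$. By (F6), $\cN$ is hyperfinite.
\end{proof}

For the lower bounds we construct representations on a cross section and then extend them, as in \cite{FHM}. Let $B$ be a cross section containing no point fixed by all of $\Gamma$. Let $\nu$ be a probability measure on $B$ which is quasi-invariant, i.e., the saturation in $B$ of a null set is null. Let $c$ be a Borel homomorphism from $G_B$ to the unitary group of a Hilbert space $\cK$. Consider the bounded Borel operator fields satisfying
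\begin{equation}\label{equiv}
T(gy)=c(g,y)T(y)c(g,y)^*
\end{equation}
for all arrows in a saturated conull subset of $B$. They form a von Neumann algebra $\cI$ on $L^2(B,\nu;\cK)$.

\begin{lemma}\label{extend}
There is a system of imprimitivity on $\Gamma B$ with $\cN\simeq\cI'\bar\otimes\cB(\ell^2)$.
\end{lemma}

\begin{proof}
With $k$ as in (F1), extend $c$ to all arrows over $\Gamma B$ by
\[c(g,p)=c\bigl(k(gp)gk(p)^{-1},\,k(p)p\bigr).\]
Let $m$ be a probability measure equivalent to the Haar measure, and $\mu$ the image of $m\times\nu$ under $(g,y)\mapsto gy$. It is quasi-invariant under $\Gamma$. On $L^2(\Gamma B,\mu;\cK)$ let $P$ act by multiplication, and put
\[(U_g\psi)(gp)=\Bigl(\frac{d(g\mu)}{d\mu}(gp)\Bigr)^{1/2}c(g,p)\psi(p).\]
This representation is measurable, hence continuous. The commutant $\cN'$ consists of the fields on $\Gamma B$ which, for each $g$, satisfy (\ref{equiv}) almost everywhere.

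Formula (\ref{equiv}) extends each element of $\cI$ to such a field, and this defines an injective $*$-homomorphism $\cI\to\cN'$. To see that it is onto, take $T\in\cN'$ and put $T_0(g,y)=c(g,y)^*T(gy)c(g,y)$ for $y\in B$. For each $h$ we have $T_0(hg,y)=T_0(g,y)$ almost everywhere. By Fubini's theorem, for almost every $y$ the function $T_0(\cdot,y)$ is almost everywhere equal to a constant $T_0(y)$. For $(h,y)\in G_B$ we have the identity
\[T_0(g,hy)=c(h,y)T_0(gh,y)c(h,y)^*.\]
It shows that the set of such $y$ is saturated and that $T_0(y)$ satisfies (\ref{equiv}) there. The extension of this field is $T$. Thus $\cN'\simeq\cI$.

Two faithful normal representations of one algebra have equivalent infinite multiples, so $\cN\bar\otimes\cB(\ell^2)\simeq\cI'\bar\otimes\cB(\ell^2)$. It remains to show that $\cN$ is properly infinite, for then $\cN\simeq\cN\bar\otimes\cB(\ell^2)$ (for the following argument compare \cite{SvN}). Suppose that $\cN$ has a normal tracial state, with central support $q$. Every unipotent $g$ has conjugates tending to 1, so $\mathrm{tr}\,U_g=1$ and $qU_g=q$. Unipotent elements generate $\Gamma$, hence $qP(gA)=qP(A)$ for all $g$ and $A$. But $\Gamma B$ has no fixed points, so it is covered by countably many open sets $A$, each disjoint from one of its translates. For these $qP(A)=0$. This gives $q=0$, a contradiction.
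\end{proof}

The next lemma is a counterpart of Mar\'echal's theorem \cite{Marechal} on $C^*$-algebras which are not of type I. The cocycle used in its proof is of the random walk type studied in \cite{CW}.

\begin{lemma}\label{lower}
In every region some $\cN$ is isomorphic to $\cB(\ell^2)$. If the region is not countably separated and $\cM$ is hyperfinite, some $\cN$ is isomorphic to $\cM\bar\otimes\cB(\ell^2)$.
\end{lemma}

\begin{proof}
At a fixed point of $\Gamma$, take an infinite dimensional irreducible $U$. At any other point $y$, apply Lemma \ref{extend} with $B=\{y\}$, $\cK=\mathbb C$ and $c=1$.

Let $\cM\subset\cB(\cK)$ be generated by increasing finite dimensional unital subalgebras. Choose matrix units in them so that each is a sum of matrix units of the next algebra. The signed permutation matrices then form increasing nontrivial finite groups $F_n$ which generate $\cM$. Coding $F_n$ by binary words and using (F3), we embed $B=\prod_nF_n$ in the region so that two sequences lie in one fibre exactly when they eventually agree. Let $\nu$ be the product of the uniform measures, and put $u_n(y)=y_1y_2\cdots y_n$. If $y'=gy$ agrees with $y$ beyond the $n$-th place, define
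\[c(g,y)=u_n(y')u_n(y)^{-1}.\]
This does not depend on $n$, and it is a homomorphism.

For $T\in\cI$ the field $T_n=u_n^*Tu_n$ depends only on the coordinates beyond the $n$-th. Since $u_{n-1}(y)\in F_n$, the conditional expectation of $T$ given $y_1,\dots,y_{n-1}$ equals
\[\frac1{|F_n|}\sum_{f\in F_n}f\Bigl(\int T_n\,d\nu\Bigr)f^*.\]
It is constant, hence equal to $\int T\,d\nu$, and it commutes with $F_n$. By martingale convergence $T$ is a constant belonging to $\cM'$. Conversely, all such constants belong to $\cI$. So $\cI=1\otimes\cM'$, and Lemma \ref{extend} applies.
\end{proof}

\section{The Third Degree}

Representations of free groups produce all commuting operator correlations \cite{Fritz,Junge}. The definition of degree 3, however, allows all isotropy groups to be trivial, and then the free structure must be built from arrows between different frames. The closest result is Bowen's Tits alternative for equivalence relations acting on hyperbolic spaces \cite{Bowen}, which builds on the fields of boundary measures used by Adams and Kaimanovich \cite{Kaim}. It assumes an invariant probability measure, which a cross section of a singular boundary need not have. The following lemma needs no invariant measure. It also gives generators which tend to the identity, and this will let us recover a prescribed algebra exactly.

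For a nonsingular Borel automorphism $\phi$ of a measure space, we denote by $V_\phi$ the associated unitary operator on $L^2$.

\begin{lemma}\label{free}
Let $\deg X=3$, and suppose that no isotropy group in $X$ is discrete and nonelementary. Let $F$ be the free product of countably many groups of order two, with generators $s_n$. Then there exist a cross section $B\subset X$ with finite isotropy groups, a quasi-invariant probability measure on $B$, and a Borel action of $F$ on $B$ such that
\begin{itemize}
\item[\rm(i)] the groupoid $F\times B$ of this action has a Borel embedding in $G_B$ which is the identity on $B$;
\item[\rm(ii)] $V_{s_n}\to1$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on $X_d$ which vanishes on polarized regions. The frames with infinite discrete isotropy are polarized by the uniform measure on the limit set. We may therefore assume that all isotropy groups in $X$ are finite.

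Take $Y$ as in (F2). Push $\mu$ to $Y$ by $p\mapsto k(p)p$, and form a convex combination, with positive weights, of the images of this measure under the involutions of (F4). The result $\nu$ is quasi-invariant and satisfies $\nu(A)\le\mu(\Gamma A)$. An equivariant field of measures on $A$ extends to a polarization of $\Gamma A$. Consequently,
\begin{itemize}
\item[$(*)$] if $\nu(A)>0$, there is no Borel field of probability measures $(\theta_y)_{y\in A}$ on $S^2$ which is equivariant under $G_A$.
\end{itemize}
Let $\delta(y',y)$ be the logarithm of the Radon-Nikodym cocycle of $\nu$. Thus $\nu(\phi A)=\int_Ae^{\delta(\phi y,y)}d\nu(y)$ for every bisection $\phi$ defined on $A$. We discard saturated null sets whenever necessary.

Let $\cD$ be a countable base of open sets of $S^2$, closed under finite unions. For $D\in\cD$ put
\[\Gamma(D)=\{g\in\Gamma:\ g(S^2\setminus D)\subset D\}.\]
This set is closed under inversion. An arrow $(g,y)\in G_Y$ will be called a \emph{$(D,\epsilon)$-arrow} if
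\[gy\ne y,\qquad g\in\Gamma(D),\qquad|\delta(gy,y)|<\epsilon .\]
A Borel set is \emph{$D$-wandering} if, for some $\epsilon>0$, no $(D,\epsilon)$-arrow has both ends in it. For each $D$ choose countably many $D$-wandering sets whose union has the largest possible measure, and let $Y_D$ be the complement of this union. Every $D$-wandering set then meets $Y_D$ in a null set.

Let $\Pi$ be the compact space of subsets of $S^2$ with one or two elements, and define
\[\Omega(y)=\{\pi\in\Pi:\ y\in Y_D\mbox{ for all }D\in\cD\mbox{ containing }\pi\}.\]
This is a compact subset of $\Pi$ which is a Borel function of $y$.

\emph{Step 1: $\Omega(y)$ is nonempty almost everywhere.} Suppose it is not. By compactness of $\Pi$ and countability of $\cD$, there are $D_1,\dots,D_n\in\cD$ and a set $A$ of positive measure with two properties: each $\pi\in\Pi$ lies in some $D_i$, and $A$ is $D_i$-wandering for all $i$, with a common $\epsilon$.

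By the Cartan decomposition, an unbounded sequence in $\Gamma$ has a subsequence which converges to a constant $z$ uniformly on compact subsets of $S^2\setminus\{z'\}$, for some $z,z'$. This subsequence eventually belongs to $\Gamma(D_i)$ if $\{z,z'\}\subset D_i$. Hence $C=\Gamma\setminus\bigcup_i\Gamma(D_i)$ is relatively compact.

Join two distinct points of $A$ if they lie in one fibre and $|\delta|<\epsilon$. The neighbors of $y$ belong to $Cy\cap Y$, so this graph is locally finite. By (F4) we can shrink $A$, keeping its measure positive, until there are no edges. Each fibre of $A$ is now linearly ordered by $\delta$, with gaps of at least $\epsilon$.

On the union $A_\infty$ of the fibres of $A$ with no largest element, the successor map is an injection of $A_\infty$ into itself. Thus $\nu(A_\infty)\ge e^\epsilon\nu(A_\infty)$, and $A_\infty$ is null. The largest elements of the other fibres form a set of positive measure which meets each fibre at most once. On this set, averaging a fixed point mass over the finite group $\Gamma_y$ gives an equivariant field. This contradicts $(*)$.

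\emph{Step 2: $\Omega(gy)=g\Omega(y)$ for all arrows in a saturated conull set.} Cover $G_Y$ by countably many bisections $\phi:y\mapsto h(y)y$. Fix one of them, two sets $D,D'\in\cD$, and one of the chosen $D$-wandering sets $A$, with constant $\epsilon$. Put
\[A'=\{y:\ \phi y\in A,\ h(y)D'\subset D\}.\]
Divide $A'$ into countably many pieces on which $\delta(\phi y,y)$ varies by less than $\epsilon/2$. Suppose that a $(D',\epsilon/2)$-arrow $(g,y)$ joins two points $y,y'$ of one piece. Then
\[h(y')gh(y)^{-1}(S^2\setminus D)\subset h(y')g(S^2\setminus D')\subset h(y')D'\subset D,\]
and $|\delta(\phi y',\phi y)|<\epsilon$ by the cocycle identity. This gives a $(D,\epsilon)$-arrow in $A$, which is impossible. So the pieces are $D'$-wandering, and $A'\cap Y_{D'}$ is null. Discard the saturations of these countably many null sets.

Suppose now that $\pi\in\Omega(y)$ and $h(y)\pi\notin\Omega(\phi y)$. Then $h(y)\pi\subset D$ and $\phi y\in A$ for some $D$ and $A$ as above. Choosing $D'$ with $\pi\subset D'\subset h(y)^{-1}D$, we obtain $y\in A'\cap Y_{D'}$, a contradiction. Hence $g\Omega(y)\subset\Omega(gy)$ for every arrow, and inverse arrows give equality.

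\emph{Step 3: almost every $\Omega(y)$ has three pairwise disjoint members.} If $\Omega(y)$ has no such members, the union of a maximal disjoint subfamily has at most four points and meets every member. Let $n\ge1$ be the least size of a set meeting every member. There are at most $2^n$ such sets of size $n$. Indeed, each is obtained in $n$ moves, a move being to take, by a fixed rule, a member not yet met and to choose one of its points.

The union of these sets is a nonempty finite subset of $S^2$. It is a Borel function of $y$ by (F1), and it is equivariant by Step 2. The uniform measure on it contradicts $(*)$, unless the set of such $y$ is null.

It follows that for some pairwise disjoint nonempty $D_1,D_2,D_3\in\cD$ the set
\[B=Y_{D_1}\cap Y_{D_2}\cap Y_{D_3}\]
has positive measure. We restrict $\nu$ to $B$ and normalize it.

\emph{Step 4: the involutions.} Fix $i\in\{1,2,3\}$, $\epsilon>0$ and a finite Borel partition of $B$. Join two points of the same cell if a $(D_i,\epsilon)$-arrow connects them, and take a Borel maximal matching. The unmatched points of a cell form a $D_i$-wandering subset of $Y_{D_i}$, hence a null set. For each matched pair select one $(D_i,\epsilon)$-arrow and its inverse. We obtain a bisection $\tau$ defined on all of $B$, with $\tau^2=1$, whose Lorentz transformations all belong to $\Gamma(D_i)$. We call it an involution of type $i$.

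If $A$ is a union of cells, then $\|V_\tau1_A-1_A\|\le e^{\epsilon/2}-1$. Letting $\epsilon\to0$ and refining the partitions so that they generate the Borel sets, we see that $V_\tau$ can be chosen in any strong neighborhood of 1.

Take involutions $\sigma_1,\sigma_2$ of types 1 and 2, and put $\rho=\sigma_1\sigma_2$. Let $(\psi_j)$ be dense in $L^2(B,\nu)$. For each $n$ choose an involution $\tau_n$ of type 3 with
\[\|(V_{\tau_n}-1)V_\rho^{-n}\psi_j\|<1/n\qquad(j\le n).\]
Then the bisections $s_n=\rho^n\tau_n\rho^{-n}$ satisfy (ii). They define an action of $F$ and a homomorphism $F\times B\to G_B$.

\emph{Step 5: freeness.} A nonempty reduced word $s_{n_1}\cdots s_{n_l}$ equals
\[\rho^{n_1}\tau_{n_1}\rho^{n_2-n_1}\tau_{n_2}\cdots\tau_{n_l}\rho^{-n_l}.\]
This is a word in involutions in which adjacent letters have different types. At any $y$ its Lorentz transformation is therefore a product $g_1\cdots g_r$ with $g_j\in\Gamma(D_{i_j})$ and $i_j\ne i_{j+1}$. Since $S^2$ is connected, there is a point $z\notin D_1\cup D_2\cup D_3$. Applying the factors in turn, we find $g_1\cdots g_rz\in D_{i_1}$. The product is thus different from 1. So only units are mapped to units, which proves (i).
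\end{proof}

\begin{lemma}
If $\deg X=3$, every von Neumann algebra $\cM\subset\cB(\cK)$ is covered by the algebra of some system of imprimitivity on $X$.
\end{lemma}

\begin{proof}
We may assume that $\cK$ is infinite dimensional. Choose a sequence of self-adjoint unitaries $u_n$ which generates $\cM$ and in which each term occurs infinitely often.

Suppose first that Lemma \ref{free} applies. Let $G_0\subset G_B$ be the image of $F\times B$, and let $u$ be the representation of $F$ with $u(s_n)=u_n$. By (i), the formula $c(f,y)=u(f)$ defines a homomorphism on $G_0$. Let $\cN_0$ be the algebra on $L^2(B)\otimes\cK$ generated by $L^\infty(B)$ and the operators $V_f\otimes u(f)$. By (ii), each $1\otimes u_j$ is the strong limit of a subsequence of $V_{s_n}\otimes u_n$. Therefore
\[1\otimes\cM\subset\cN_0\subset\cB(L^2(B))\bar\otimes\cM,\]
and $\cN_0$ covers $\cM$.

If instead some $\Gamma_y$ is discrete and nonelementary, take $B=\{y\}$. Let $G_0\subset\Gamma_y$ be free on infinitely many generators, and let $c$ send them to the $u_n$. In this case we put $\cN_0=\cM$.

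In both cases we induce $c$ from $G_0$ to $G_B$. Let $\tilde\cK_y$ be the space of $\cK$-valued functions $\psi$ on the arrows of $G_B$ ending at $y$ which satisfy $\psi(\gamma\gamma_0)=c(\gamma_0)^{-1}\psi(\gamma)$ for $\gamma_0\in G_0$ and are square summable over the cosets $\gamma G_0$. Left translation defines a representation $\tilde c$ of $G_B$. A Borel enumeration of the cosets, given by (F1), identifies all the $\tilde\cK_y$ with one Hilbert space. Let $\cI$ be the algebra (\ref{equiv}) of $\tilde c$.

Since $G_B$ is a countable union of bisections, $\cI'$ is the weak closure of the span of the operators $a\tilde V_\phi$. Here $a\in L^\infty(B)$, and $\tilde V_\phi$ is the partial isometry defined by $\tilde c$ and a bisection $\phi$. The functions supported on the coset of the unit form a copy of $\cK$ in $\tilde\cK_y$. Arrows of $G_0$ act on these copies by $c$, and all other arrows map them into their orthogonal complements.

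Compression to $L^2(B;\cK)$ therefore sends $a\tilde V_\phi$ to the operator defined by $a$, $c$ and $\phi\cap G_0$. It is thus a normal, unital, completely positive map $\cI'\to\cN_0$. On the subalgebra generated by the $a\tilde V_\phi$ with $\phi\subset G_0$, it is a normal $*$-homomorphism onto $\cN_0$. Such a homomorphism is an isomorphism on a central summand. A measurement in $\cN_0$ can be lifted to this summand, and the complementary projection can be added to its first element. Hence $\cI'$ covers $\cN_0$. Finally, Lemma \ref{extend} gives a system on $X$ whose algebra covers $\cI'$.
\end{proof}

This establishes (B) and completes the proof of the theorem.

\section{The Horizon Problem}

In \cite{HS} a quantity such as the density is represented by a function $r$ on space-time, and its constancy or slow variation has to be postulated. We can now say when constancy follows from the model. A bounded Borel function $r$ on $\bar M$ is an invariant function on $\bar E$, so $P(r)$ is central in $\cN$. In an irreducible representation $r$ is therefore constant almost everywhere. This has content only if $P$ is not concentrated over a single point.

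In a countably separated region an irreducible system is always so concentrated, as we saw in Lemma \ref{upper}. In particular, the mechanism gives nothing over $M$. In any other region, the construction of Lemma \ref{lower} with $\cK=\mathbb C$ gives an irreducible system whose spectral measure vanishes on each fibre. Hence \emph{a region admits a pure state which is not localized at any point, and in which every scalar is uniform, if and only if it is not countably separated}. Such a region has degree at least 2. By the theorem it also produces correlations which ordinary quantum mechanics does not attain.

To obtain examples, let $O$ be an open convex set in Minkowski space. Let $\Lambda\subset\Gamma$ be a discrete group acting freely and properly on $O$, and put $M=\Lambda\backslash O$. Quotients of this kind are familiar sources of quasi-regular singularities \cite{ES,IKSK}. We claim that
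\begin{equation}\label{flat}
\bar E=\Lambda\backslash(\bar O\times\Gamma),\qquad\bar M=\Lambda\backslash\bar O,
\end{equation}
where $\bar O$ is the ordinary closure.

The frame bundle of Minkowski space is the Poincar\'e group. Schmidt's metric on it is left invariant, hence complete. Its quotient by $\Lambda$ is a complete Riemannian manifold, in which $E$ is open and has closure $\Lambda\backslash(\bar O\times\Gamma)$. By convexity of $O$, each point of this closure has neighborhoods whose intersections with $E$ have arbitrarily small diameter in the intrinsic metric of $E$. So the completion coincides with the closure, which proves (\ref{flat}). The action is $h[v,g]=[v,gh^{-1}]$, and the isotropy group of $[v,1]$ is the stabilizer of $v$ in $\Lambda$.

Let $O$ be the interior of the future light cone, and let $\Lambda$ be the fundamental group of a closed oriented hyperbolic 3-manifold. Then $M$ is the Milne universe, the vacuum Friedman model, with compact spatial sections. Its boundary consists of the apex and of $\Lambda\backslash\mathcal L$, where $\mathcal L$ is the light cone without the apex. The cone $\mathcal L$ is a homogeneous space of $\Gamma$ with noncompact stabilizer. By Moore's theorem, a lattice acts ergodically on such a space \cite[\S2.2]{ZimmerBook}. Therefore every Borel function $r$ on $\bar M$ has one value $r_0$ almost everywhere on $\mathcal L$.

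The past light ray from $v\in O$ in the null direction $n$ ends at the point
\[v-\frac{v\cdot v}{2\,v\cdot n}\,n\in\mathcal L .\]
This defines a smooth equivariant map from $O\times S^2$ onto a homogeneous space, hence a submersion. Preimages of null sets are thus null. Consequently, almost every observer finds the same initial value $r_0$ in almost every direction, with no assumption on the variation of $r$.

This mechanism is related to the mixing of geodesics in compact hyperbolic universes \cite{LMP,CSS}. The Milne model has no particle horizons, so the example shows how uniformity can be derived but does not solve the horizon problem of a realistic cosmology.

\section{The Singularity Problem}

It was maintained in \cite{HS} that the noncommutative regime does not distinguish singular states from regular ones. The theorem tells us exactly to what extent this holds for Bell statistics.

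A single fibre is countably separated. If its isotropy group is discrete, the fibre is polarized exactly when this group preserves a probability measure on $S^2$. So by (F5) a point of $\bar M$ has degree 3 if its singular holonomy group is discrete and nonelementary, and degree 1 otherwise. At a malicious singularity the fibre is one point and $\Gamma_p=\Gamma$. Such a singularity therefore gives the same correlations as a regular point. This agrees with \cite{HS,HOPS2}, and it now holds in all representations.

Milder singularities behave differently. Let $x^\pm=t\pm z$, $\zeta=x+iy$ and $O=\{x^+>0,\ x^->0\}$. Let $\Lambda$ be generated by
\[(x^+,x^-,\zeta)\mapsto(e^\beta x^+,\,e^{-\beta}x^-,\,e^{i\vartheta}\zeta),\qquad\beta>0 .\]
The quotient is Misner's space-time with a twist. Since $\Lambda$ fixes a null direction $n$, the point mass at $g^{-1}n$ polarizes the whole of (\ref{flat}). Off the plane $x^+=x^-=0$, every orbit meets exactly once the Borel set
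\[\{1\le x^+<e^\beta\}\cup\{x^+=0,\ 1\le x^-<e^\beta\}.\]
On this plane $\Lambda$ acts by a rotation. The rotation has finite order if $\vartheta/2\pi$ is rational, and it is ergodic on each circle otherwise. Hence
\[Q(\bar E,\bar E)=\begin{cases}\cC_1&\mbox{if }\vartheta/2\pi\mbox{ is rational},\\ \cC_2&\mbox{if }\vartheta/2\pi\mbox{ is irrational}.\end{cases}\]

In the compact Milne universe all three degrees occur together. The space-time itself has degree 1. The part of the boundary coming from $\mathcal L$ is polarized by the null direction of $g^{-1}v$. By Moore's theorem it is not countably separated, so it has degree 2. The apex has the nonelementary isotropy group $\Lambda$, so it has degree 3.

By (\ref{chain}) there is thus a single Bell inequality, independent of the space-time, which can be violated if and only if both regions have degree 3. Every state in which one of the observers is at a regular point obeys it, and so does every limit of the correlations of such states. Some states at the apex of the Milne universe violate it. These singular states are distinguished from all regular ones by the probabilities of finitely many outcomes, without any knowledge of the measuring devices.

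Our analysis is kinematical. It does not use the generalized Einstein equation of the model, and it does not say which states are actually prepared. Within these limits it locates the excess nonlocality of the noncommutative regime completely. The excess requires both observers to have access to the singular boundary, and as soon as one of them is confined to space-time, exactly the correlations of ordinary quantum mechanics remain.

\end{document}
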